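\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bQ}{\mathbb Q}\newcommand{\bN}{\mathbb N}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}\newcommand{\fS}{\mathfrak S}\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}\newcommand{\fj}{\mathfrak j}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
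\newcommand{\et}{\text{\'et}}\newcommand{\gp}{\mathrm{gp}}\newcommand{\tr}{\mathrm{tr}}
\newcommand{\perf}{\mathrm{perf}}\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\BdR}{B^+_{\mathrm{dR}}}\newcommand{\Van}{\mathrm{Vect}^{\mathrm{an},\varphi}}
\newcommand{\Vphi}{\mathrm{Vect}^{\varphi}}\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spf}{Spf}

\title[Realization functors on singular formal schemes]{Realization functors for log prismatic $F$-crystals on singular formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study analytic log prismatic $F$-crystals on flat $p$-adic log complete intersections, which may be non-normal or non-reduced. We show that such an $F$-crystal is the same as a $\bZ_p$-local system together with an associated filtered $F$-isocrystal. We prove that the \'etale realization functor always reflects exactness, and we determine exactly when it is fully faithful \'etale locally. Outside complete intersections, we show that full faithfulness fails even for normal formal schemes.
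\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Prismatic $F$-crystals \cite{BS23} are the coefficients of prismatic cohomology \cite{BS22}, and the theory of log prisms \cite{Kos,KY} provides their logarithmic version. Let $k$ be a perfect field of characteristic $p$, let $W=W(k)$, and let $X$ be a $p$-adic fs log formal scheme over $W$. We write $\Van(X_\Delta)$ for the category of analytic log prismatic $F$-crystals on $X$. For semi-stable $X$, possibly with horizontal boundary, Inoue \cite[Theorems 1 and 2]{Ino} constructs functors
\[
T_\et\colon \Van(X_\Delta)\to \mathrm{Loc}_{\bZ_p}(X_\eta),\qquad
T_{\mathrm{fisoc}}\colon \Van(X_\Delta)\to \mathrm{FilIsoc}^\varphi(X)
\]
to Kummer \'etale local systems and to filtered $F$-isocrystals. He proves that their values are associated, that $T_\et$ is fully faithful, and that $T_\et$ reflects exactness if the special fiber is smooth. We determine what becomes of these statements for the following singular spaces.

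\begin{dfn}\label{def:pres}
A \emph{presentation} of $X=\Spf R$ consists of an fs monoid $Q$ with $Q^\gp$ free, the $p$-completion $P$ of an \'etale $W[Q]$-algebra, and an isomorphism $R\cong P/J$ with $J=(f_1,\dots,f_r)$. We require that $f_1,\dots,f_r$ is a regular sequence in $P/p$ and that $Q\to R$ is a chart. We call $X$ \emph{log syntomic} if it has presentations \'etale locally.
\end{dfn}

Semi-stable log formal schemes over a finite extension of $W$ are log syntomic, and so are all flat local complete intersections with trivial log structure. Our first goal is to construct the realizations for such $X$, and to show that together they classify $F$-crystals.

\begin{mainthm}[see Theorem \ref{thm:class}]\label{main1}
Let $X$ be log syntomic. Then $T_\et$ and $T_{\mathrm{fisoc}}$ induce an equivalence from $\Van(X_\Delta)$ to the category of triples consisting of a local system in $\mathrm{Loc}_{\bZ_p}(X_\eta)$, a filtered $F$-isocrystal on $X$ (Definition \ref{def:fisoc}), and an association between them (Definition \ref{def:ass}). If $X$ is quasi-compact, then $T_{\mathrm{fisoc}}$ is fully faithful up to isogeny.
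\end{mainthm}

\begin{rem}
The essential image of $T_\et$ was determined for a point in \cite{BS23,DL}, for smooth $X$ in \cite{DLMS1,GR}, and for semi-stable $X$ without horizontal boundary in \cite{DLMS2}. Guo \cite{Guo} treats regular $X$ with trivial log structure. For semi-stable $X$, Theorem \ref{main1} gives the description expected in \cite[Remark 1.6]{Ino}, with the association tested on all sufficiently large perfectoid rings.
\end{rem}

Our second goal is to decide when the local system alone is enough. For a closed point $x\in X$, let $\cO_x$ be the completed strict henselization of the local ring at $x$, with its log structure $\cM$. Let $\cO_x^+$ be the integral closure of $\cO_x$ in $\cO_x[1/p]$.

\begin{mainthm}[see Section \ref{sec:et}]\label{main2}
Let $X$ be log syntomic.
\begin{enumerate}
\item The functor $T_\et$ is faithful. A sequence $0\to\cE_1\to\cE_2\to\cE_3\to0$ in $\Van(X_\Delta)$ is exact if and only if its image under $T_\et$ is exact.
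\item The functor $T_\et$ is fully faithful on every strict \'etale $X'\to X$ if and only if every closed point $x\in X$ satisfies the following conditions:
\begin{enumerate}
\item $\Spec\cO_x$ is reduced, and $\cM$ is trivial at its generic points;
\item $\Spec\cO_x[1/p]$ is connected;
\item a section of $\cM^\gp$ over $\Spec\cO_x$ lies in $\cO_x^\times$ whenever its restriction to $\Spec\cO_x[1/p]$ lies in $(\cO_x^+)^\times$.
\end{enumerate}
\end{enumerate}
\end{mainthm}

\begin{rem}
The three conditions hold if $X$ is normal and $\cM_X\to\cO_X$ is injective. They also hold for $W\langle a,b\rangle/(ab)$ and $W\langle a,b\rangle/(b^2-a^3)$ with trivial log structure. In all these cases $T_\et$ is a bi-exact equivalence onto the local systems that admit an associated filtered $F$-isocrystal. In particular, the hypothesis $n\le1$ in \cite[Theorem 2(2)]{Ino} can be dropped.

Condition (a) fails for $\Spf W$ with the chart $\bN\to W$, $1\mapsto0$. Condition (b) fails for $W[a]/(a^2-pa)$. Condition (c) fails for $\Spf W$ with the chart $\bN^2\to W$ that sends both generators to $p$.
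\end{rem}

Tate's theorem on $p$-divisible groups holds over normal bases, and so does its analogue for shtukas \cite[Theorem 2.7.7]{PR}. One might therefore expect $T_\et$ to be fully faithful for every normal $X$. This is false, so the log syntomic hypothesis in Theorem \ref{main2}(2) cannot be removed.

\begin{mainthm}[see Subsection \ref{sec:counter}]\label{main3}
Let $X$ be the $p$-adic formal scheme over $W$ of $3\times3$ matrices of rank at most one, with trivial log structure. It is flat, normal and Cohen--Macaulay, but $T_\et$ is not full on $\Van(X_\Delta)$.
\end{mainthm}

\begin{rem}
We do not know whether Theorem \ref{main1} and Theorem \ref{main2}(1) hold beyond the log syntomic case.
\end{rem}

The article is organized as follows. Section \ref{sec:setup} describes the covering prism attached to a presentation, which is not noetherian. Section \ref{sec:isoc} identifies filtered $F$-isocrystals with Frobenius crystals over the rings $A\langle I/p\rangle[1/p]$, which are used in \cite{BS23,GR}. Section \ref{sec:frob} contains the main tool, Theorem \ref{thm:square}. It recovers a Frobenius module over any transversal prism $A$ from its base changes to $A\langle I/p\rangle[1/p]$ and to the perfection, and it takes over the role of \cite[Lemma 1.3.13]{Kis}. Section \ref{sec:real} proves Theorem \ref{main1}, with a gluing step that follows Fargues and \cite{GR}. Section \ref{sec:et} proves Theorems \ref{main2} and \ref{main3}. There we argue through classical points, in the spirit of \cite{GY}.

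\subsection*{Notation and conventions}
\begin{itemize}
\item We put $K_0=W[1/p]$. Unless we say otherwise, $C$ is a complete algebraically closed non-archimedean extension of $K_0$. We use the usual elements $\mu=[\epsilon]-1$ and $t=\log[\epsilon]$.
\item For a prism $(A,I)$, put $U(A)=\Spec A\smallsetminus V(p,I)$ and $A^\et=A[1/I]^\wedge_p$. An object of $\Van(A)$ is a vector bundle $M$ on $U(A)$ with an isomorphism $\varphi_M\colon\varphi^*M[1/I]\cong M[1/I]$. We write $\Gamma(M)$ for its global sections.
\item $\Van(X_\Delta)$ is the limit of $\Van(A)$ over the bounded log prisms over $X$. It suffices to use strict ones \cite[\S5.1]{Ino}.
\item $\mathrm{Loc}_{\bZ_p}(X_\eta)$ denotes the full subcategory of Kummer \'etale $\bZ_p$-local systems on which the prime-to-$p$ log inertia acts trivially. We identify it with the category of Laurent $F$-crystals by \cite[Theorem 7.36]{KY}, in the corrected form recalled in \cite[\S1]{Pen}. Then $T_\et(\cE)_A=\cE_A\otimes A^\et$.
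\item \'Etale $\varphi$-modules over $A^\et$ are equivalent to those over $(A_\perf)^\et$, and to $\bZ_p$-local systems on $\Spec A^\et/p$ \cite[Corollary 3.7]{BS23}.
\item Vector bundles on $U(A)$, and on $\Spec\Lambda[1/p]$ for $p$-complete $\Lambda$, satisfy completely flat descent \cite[Theorem 7.8]{Mat}.
\end{itemize}

\section{Setups for log syntomic formal schemes}\label{sec:setup}

Theorems \ref{main1} and \ref{main2} are \'etale local. From now on, except in Subsection \ref{sec:counter}, $X=\Spf R$ has a presentation as in Definition \ref{def:pres}. For general $X$, each category defined below means the limit over the strict \'etale $X'\to X$ that have a presentation.

\subsection{Period rings of transversal prisms}

We call a prism $(A,I)$ \emph{transversal} if $I=(d)$ is principal and $A/d$ is $p$-torsion free. Then $p,d$ is a regular sequence in either order. Hence $\Gamma(U(A),\cO)=A$, the map $A\to A^\et$ is injective, and $A[1/p]\cap A^\et=A$. The prisms $(A,\varphi(d))$ and $A_\perf$ are again transversal.

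Put $\BdR(A)=\varprojlim_n (A/d^n)[1/p]$. The $\bZ_p$-module $\overline A=A/d$ is topologically free, so $A\to\overline A$ has a $\bZ_p$-linear section. It gives \emph{expansions}, that is, $\bZ_p[[d]]$-linear isomorphisms $A\cong\overline A[[d]]$ and $\BdR(A)\cong\overline A[1/p][[d]]$. For $m\geq1$ let
\[
A_m=A[d^m/p]^\wedge_p=\Bigl\{\sum_{i\ge0}a_i\,d^i/p^{\lfloor i/m\rfloor}\ \Bigm|\ a_i\in\overline A,\ a_i\to0\Bigr\}\subset\BdR(A),
\qquad B(A)=A_1[1/p].
\]
We have $\bigcap_mA_m=A$, $\varphi(A_m)\subset A_{pm}$, and $B(A)/d^n=(A/d^n)[1/p]$. The element $\varphi(d)/p$ is a unit of $A_1$. Let $\Vphi(B(A))$ be the category of finite projective $B(A)$-modules $N$ with an isomorphism $\varphi_N\colon\varphi^*N[1/d]\cong N[1/d]$.

\begin{lem}\label{lem:int}
Let $A\to A'_j$ be maps of transversal prisms such that $A/(p,d)\to\prod_jA'_j/(p,d)$ is injective. If $a\in A^\et$ maps into $A'_j$ for every $j$, then $a\in A$.
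\end{lem}

\begin{proof}
Modulo $p$, write $a=b/d^n$ with $b\in A/p$ and $n\geq 0$ minimal. If $n>0$, then $b$ vanishes in every $A'_j/(p,d)$, against minimality. Thus $a=a_0+pa_1$ with $a_0\in A$, and $a_1$ satisfies the same hypothesis. Now iterate.
\end{proof}

\begin{construction}\label{con:sharp}
Let $\Lambda$ be a $p$-torsion free $\delta$-ring and $\fa$ a finitely generated ideal. Put $\Lambda_1=\Lambda[\fa/p]^\wedge_p$, and let $\Lambda^\sharp$ be the subring $\Lambda+p\Lambda_1$ of $\Lambda_1$. For $a\in\fa$ we have $\varphi(a/p)=\delta(a)+p^{p-1}(a/p)^p$. Hence $\varphi(\Lambda_1)\subset\Lambda^\sharp$, the ring $\Lambda^\sharp$ is a $p$-complete $\delta$-ring, and $\varphi(\fa)\subset p\Lambda^\sharp$.

Suppose that $\Lambda$ has a $\delta_{\log}$-structure and that a strict map $\Spec\Lambda/(p,\fa)\to X$ is given. Pulling both back along $\varphi\colon\Lambda\to\Lambda^\sharp$ makes $(\Lambda^\sharp,(p))$ a log prism over $X$. We use this for $(A,I)$ and for $(P,J)$, where $\delta_{\log}(Q)=0$.
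\end{construction}

\subsection{The covering prism}

Let $X_\tr$ be the category of transversal strict log prisms over $X$. Put $\fS=P[[u]]$ with $\delta(u)=0$, and put $d=u-p$. Let
\[
D=\fS\{z_1,\dots,z_r\}^\wedge,\qquad z_i=f_i/d,
\]
be the prismatic envelope. By \cite[Proposition 3.13]{BS22}, it is completely flat over $W[[u]]$, and it is the completion of the $\delta$-$\fS$-algebra with generators $z_i$ and relations $dz_i=f_i$. With the chart $Q$, it is an object of $X_\tr$.

Since $P$ is \'etale over $W[Q]$, a map $D\to A$ of strict log prisms over $X$ amounts to a \emph{frame}. By this we mean a lift $Q\to\cM_A$ of the chart with $\delta_{\log}=0$, together with an element $u\in p+I$ with $\delta(u)=0$. For instance, given $y\colon R\to\cO_C$, a choice of $p^\flat$ and of a lift $Q\to\cO_C^\flat$, $q\mapsto q^\flat$, gives a frame of $\Ainf(\cO_C)$. Let $z_y\in\cO_C^r$ be the image of $z$ under $D\to\Ainf(\cO_C)\to\cO_C$. Put
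\[
w=z-z_y,\qquad \overline D_y=(D/d)\widehat\otimes_{R,y}\cO_C .
\]

\begin{lem}\label{lem:D}\leavevmode
\begin{enumerate}
\item For every orientable strict log prism $A$ over $X$, the coproduct of $A$ and $D$ exists and is completely faithfully flat over $A$.
\item $D/d$ is the $p$-completion of a nonzero free $R$-module, and $\Spec D/(p,d)\to\Spec R/p$ is a homeomorphism.
\item $\overline D_y$ is the $p$-completion of a graded $\cO_C$-subalgebra of $C[w]$ whose graded pieces are finite free lattices. In particular, $\overline D_y[1/p]\subset C[[w]]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Lift the chart to $\beta\colon Q\to\cM_A$, which is possible because $Q^\gp$ is free. Write $v^q$ for the monomials of $A[Q^\gp][u]$. Give this ring the $\delta$-structure with $\delta(u)=0$ and $\delta_{\log}(\beta(q)v^q)=0$. Take its prismatic envelope along $u-p$ and the $v^q-1$, for $q$ in a basis of $Q^\gp$. This classifies frames, and it is completely faithfully flat by \cite[Proposition 3.13]{BS22}.

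(2) By \cite[Example 7.9]{BS22}, $D$ is the derived prismatic cohomology of $R$ over $\fS$. By the Hodge--Tate comparison, $D/d$ is the $p$-completion of an increasing union with graded pieces $\Gamma^n(J/J^2)$, and these are free. Hence the map on spectra is faithfully flat, and so it is a quotient map. It is also injective. Indeed, a map from $D/(p,d)$ to a perfect field $\kappa$ lifts to a $\delta$-map $D\to W(\kappa)$. This lift is determined by its restriction to $\fS$, hence by $R\to\kappa$.

(3) In $\Ainf(\cO_C)$ we have $f=d\tilde z$ for a lift $\tilde z$ of $z_y$. Substitute $w=z-\tilde z$ in the relations of $D$. Then $\overline D_y$ is the $p$-completion of
\[
\cO_C\otimes_{\Ainf(\cO_C)}\Ainf(\cO_C)\{w\}/(\delta^n(dw_i))_{n\geq0,\,i}.
\]
This ring is graded, with $\delta^n(w_i)$ in degree $p^n$. Its graded pieces are finitely presented. They are flat modulo all powers of $p$ by (2), so they are finite free. After inverting $p$ the relations become $\varphi^n(w_i)=0$ for $n\ge1$, and the ring becomes $C[w]$.
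\end{proof}

By (1), the terms of the \v Cech nerve $D^{(\bullet)}$ of $D$ lie in $X_\tr$. By flat descent, $\Van(X_\Delta)$ is the limit of $\Van(A)$ over $X_\tr$, or equally over $D^{(\bullet)}$. A \emph{$B$-crystal} is a compatible system of finite projective $B(A)$-modules for $A\in X_\tr$, or equally a descent datum over $B(D^{(\bullet)})$. Let $\Vphi(X_\tr,B)$ be the limit of the categories $\Vphi(B(A))$.

\subsection{Derivations}

For $\ell\in\Hom(Q^\gp,\bZ)$, let $\partial_\ell$ be the derivation of $\fS$ with $\partial_\ell q=\ell(q)q$ and $\partial_\ell u=0$.

\begin{construction}\label{con:der}
Let $\partial$ be $\partial_\ell$ or $u\,\partial/\partial u$, so that $\partial\varphi=p\varphi\partial$. Put $\widetilde D=D\oplus D_1\varepsilon$, with $\varepsilon^2=0$ and $\varphi(\varepsilon)=p\,(d/\varphi(d))\,\varepsilon$. This is a Frobenius lift, because $d/\varphi(d)\in D_1$. The $p$-power torsion of $D_1/d$ is killed by $p$, so $\widetilde D$ is a bounded log prism over $X$.

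Since $\varphi(d\varepsilon)=pd\varepsilon$, the map $a\mapsto a+d\,\partial(a)\varepsilon$ defines a second frame of $\widetilde D$. The two frames give a ring map $B(D^{(1)})\to B(D)[\varepsilon]$. Thus $d\partial$ extends to a continuous derivation of $B(D)$. For every $B$-crystal $\cN$, we get an operator on $\cN_D$ that satisfies the Leibniz rule for $d\partial$. It kills the global sections of $\cN[1/I]$.

We write $\nabla_\ell$ for the operator over $d\partial_\ell$. On $\cN_D\otimes\BdR(D)$, where $u$ is invertible, we write $\Theta$ for the operator over $d\,\partial/\partial d$. It is a form of the Sen operator of \cite{BL}. Modulo $d$ these operators are $R$-linear, and
\[
\nabla_\ell(d)=0,\qquad\Theta(d)=d,\qquad\nabla_\ell(z_i)=\partial_\ell f_i,\qquad\Theta(z_i)=-z_i .
\]
\end{construction}

We extend $\partial_\ell$ and $\nabla_\ell$ linearly in $\ell$.

\begin{lem}\label{lem:euler}
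For every $y\colon R\to\cO_C$ there is $c\in\Hom(Q^\gp,C)$ with $z_y=(\partial_cf)(y)$. Hence $\Theta+\nabla_c$ acts on $\overline D_y[1/p]$ as $-\sum_i w_i\,\partial/\partial w_i$.
\end{lem}

\begin{proof}
The affinoid domain $R[1/p]/\ker y$ is finite and generically \'etale over a Tate algebra. Lift the coordinates of this Tate algebra to $\Ainf(\cO_C)$. We obtain a continuous lift $\iota_0\colon R/\ker y\to\BdR(\Ainf(\cO_C))/d^2$ of $y$.

The frame gives another map $\iota$ from $P$ to the same ring, and $(\iota-\iota_0)/d\colon P\to C$ is a continuous derivation. If $q\in Q$ and $y(q)=0$, then $\iota(q)=\iota_0(q)=0$. On the face formed by the other elements of $Q$ we have $\iota(q)=\iota_0(q)(1+c(q)d)$ with $c$ additive. Extend $c$ to $Q^\gp$. Then $(\iota-\iota_0)/d=y\circ\partial_c$. Now evaluate at $f$.
\end{proof}

\section{Filtered $F$-isocrystals}\label{sec:isoc}

\subsection{Definitions}

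We use enlargements in the style of Ogus \cite{Og}, since they need no smoothness.

\begin{dfn}\label{def:fisoc}
An \emph{enlargement} of $X$ is a $p$-complete, $p$-torsion free ring $\Lambda$, with an fs log structure on $\Spf\Lambda$ and a morphism $\Spec\Lambda/p\to X$. An \emph{isocrystal} $\cF$ assigns to each enlargement a finite projective $\Lambda[1/p]$-module, compatibly with base change. Composing the structure morphisms with the Frobenius $F$ of $X_{p=0}$ defines $F^*\cF$. An \emph{$F$-isocrystal} is an isocrystal with an isomorphism $F^*\cF\cong\cF$.

A \emph{thickening} is an enlargement together with an ideal $\fj\subset p\Lambda$ such that $\Lambda/\fj$ is $p$-complete, and an extension of the structure morphism to $\Spf\Lambda/\fj$. Put $\fj^n=\Lambda$ for $n\le0$. A filtration of $\cF(\Lambda)$ is \emph{locally split} if, Zariski locally on $\Spec\Lambda[1/p]$, it has the form $\Fil^n=\bigoplus_i\fj^{\,n-a_i}[1/p]\,e_i$ for a basis $(e_i)$ and integers $a_i$. Its pullback to a thickening $(\Lambda',\fj')$ is given by $\sum_a\fj'^{\,n-a}\Fil^a$. A \emph{filtered $F$-isocrystal} is an $F$-isocrystal with locally split filtrations on all thickenings, compatible with pullback.
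\end{dfn}

Put $P^{(i)}=P\langle(Q^\gp)^i\rangle$, and let $J^{(i)}$ be generated by $J$ and the augmentation ideal of $(Q^\gp)^i$. These are again presentations of $X$. By lifting the chart, we see that every enlargement receives a map from $P_1=P[J/p]^\wedge_p$, and that the \v Cech nerve of $P_1$ is $P_1^{(\bullet)}$. The same holds for thickenings, with the ideals $J^{(i)}P_1^{(i)}$.

So an isocrystal is a finite projective module $V$ over the affinoid algebra
\[
\cT=P_1[1/p],
\]
with a descent datum. In particular $V$ has an integrable log connection. A filtration on the isocrystal is a locally split filtration of $V$ whose two pullbacks to $P^{(1)}_1$ agree. When $X_\eta$ is log smooth, Taylor's formula turns this into the usual notion, a filtration of $V/JV$ by subbundles that satisfies Griffiths transversality.

For $A\in X_\tr$, the pair $(A_1,IA_1)$ is a thickening, and $\varphi^*\cF(A_1)=(F^*\cF)(A_1)$. Hence a filtered $F$-isocrystal defines an object $\cN(\cF)$ of $\Vphi(X_\tr,B)$ by
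\[
\cN(\cF)_A=\sum_nI^{-n}\Fil^n\cF(A_1)\subset\cF(A_1)[1/I].
\]

\begin{prop}\label{prop:fisoc}
The functor $\cN\colon\mathrm{FilIsoc}^\varphi(X)\to\Vphi(X_\tr,B)$ is an equivalence.
\end{prop}

The proof occupies the rest of this section. We first disregard the filtrations.

\begin{lem}\label{lem:isoc}
The functor $\mathsf G\colon\cF\mapsto(\cF(A_1))_A$ is an equivalence from $F$-isocrystals to $B$-crystals $\cN$ with an isomorphism $\varphi^*\cN\cong\cN$.
\end{lem}

\begin{proof}
The log prism $P^\sharp$ has the frame given by $\varphi\colon P\to P^\sharp$ and $u\mapsto0$. It induces $D^{(\bullet)}\to P^{(\bullet)\sharp}$. Since $d\mapsto-p$, this extends to $D^{(\bullet)}_1\to P^{(\bullet)\sharp}\subset P_1^{(\bullet)}$. Base change gives a functor $\mathsf H$ from $B$-crystals to isocrystals.

The composite $P^{(\bullet)}_1\to D^{(\bullet)}_1\to P^{(\bullet)}_1$ is $\varphi$, so $\mathsf{HG}\cong F^*$. The maps $D\to P^\sharp\to D^\sharp$ and $\varphi\colon D\to D^\sharp$ are two frames of $D^\sharp$. Hence the descent datum of $\cN$ identifies $\mathsf{GH}(\cN)_D$ with $\varphi^*\cN_D$. By the cocycle condition over $D^{(1)\sharp}$, this is an isomorphism of descent data, so $\mathsf{GH}\cong\varphi^*$.

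The two resulting identifications of $\mathsf{GHG}(\cF)$ with $\varphi^*\mathsf G(\cF)=\mathsf G(F^*\cF)$ agree, because both are transition maps of $\cF$. It follows formally that $\mathsf G$ and $\mathsf H$ induce inverse equivalences on objects with a Frobenius isomorphism.
\end{proof}

\subsection{Lattices and filtrations}

In this subsection $C$ is the completed algebraic closure of $K_0$, and $y\colon R\to\cO_C$ is a classical point, that is, its image is finite over $W$. Let $(\cT_y,\fm_y)$ be the completed local ring of $\cT\widehat\otimes_{K_0}C$ at $y$. It is flat over $\cT$. Put $R_y=\cT_y/J$ and
\[
\cR=\cT_y[d,z]/(dz_i-f_i)_i,\qquad \deg d=1,\quad\deg z_i=-1 .
\]
This is the extended Rees algebra of $J\cT_y$. Let $\cO$ and $\cO_0$ be its completions at $(\fm_y,d,z-z_y)$ and at $(\fm_y,d,z)$ respectively.

\begin{lem}\label{lem:taylor}
The map $\cT[d,z]\to\cO$ extends to a map $\BdR(D)\to\cO$ compatible with $\Theta$ and the $\nabla_\ell$. The induced map $(D/d)\otimes_RR_y\to\cO/d=R_y[[w]]$ is injective.
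\end{lem}

\begin{proof}
Let $\Omega$ be an Artinian quotient of $\cO$. Apply Construction \ref{con:sharp} to $\fS$ and the ideal $(d,J)$. Let $g\colon\fS_1\to\Omega$ be the natural continuous map, and let $g_0$ be its composite with $\Omega\to C\subset\Omega$. Choose an $\cO_C$-lattice $\fn$ in the maximal ideal of $\Omega$ with $\fn^2\subset p^2\fn$. We take it so large that $(g-g_0)(\fS_1)\subset p\fn$ and $z-z_y\in\fn^r$.

For $a\in\fS^\sharp$, the formula $\varphi^{n+1}(a)=\varphi^n(a)^p+p\varphi^n(\delta a)$ gives by induction
\[
g\varphi^n(a)\equiv g_0\varphi^n(a)\pmod{p^{n+1}\fn}.
\]
Take $a=\varphi(f_i)/\varphi(d)$. The sequence $(z_{y,i},g_0(a),g_0\varphi(a),\dots)$ is the ghost vector of the image of $z_i$ in $W(\cO_C)$. The sequence $(z_i,g(a),g\varphi(a),\dots)$ differs from it by an element of $\prod_{n\geq0}p^n\fn$. This product is the image of $W(\fn)$ under the ghost map, because $\fn^2\subset p^2\fn$. Hence $d$ divides $f_i$ in $W(\cO_C\oplus\fn)$, with a quotient whose first component is $z_i$.

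The generators and relations of $D$ now give a map $D\to\cO_C\oplus\fn$, and it extends to $\BdR(D)\to\Omega$. The image of $\fS[z][1/p]$ is dense in $(D/d^n)[1/p]$. So these maps are compatible with change of $\Omega$ and with the derivations.

For an Artinian quotient $\Omega'$ of $R_y$, the map $(D/d)\widehat\otimes_R\Omega'\to\Omega'[[w]]$ is injective. This follows from Lemma \ref{lem:D}(2),(3) by induction on the length of $\Omega'$. Finally, a topological basis embeds $D/d$ in a product $\prod R$. Since $R$ is noetherian and $R_y$ is flat over it, $(D/d)\otimes_RR_y$ embeds in $\prod R_y$. So an element that vanishes for all $\Omega'$ is zero.
\end{proof}

As $y$ varies, we see that $(D/d)[1/p]$ embeds in $\prod_y\cO/d$, and that $R[1/p][z]$ embeds in $(D/d)[1/p]$. The second fact shows that a locally split filtration of $V$ is recovered from its lattice $\Xi=\sum_nd^{-n}\Fil^n\cdot\BdR(D)$ by
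\begin{equation}\label{eq:fil}
\Fil^n=V\cap d^n\Xi .
\end{equation}

\begin{lem}\label{lem:sen}
Let $V=\cF(P_1)$ for an isocrystal $\cF$. Let $\Xi\subset V\otimes_\cT\BdR(D)[1/d]$ be a finite projective $\BdR(D)$-lattice that is stable under $\Theta$ and the $\nabla_\ell$. Then \eqref{eq:fil} defines a locally split filtration, and its lattice is $\Xi$.
\end{lem}

\begin{proof}
On $V$, the operator $\Theta$ is zero and $\nabla_\ell$ is $d$ times the connection. Choose $h$ with $d^hV\subset\Xi\subset d^{-h}V\otimes\BdR(D)$.

\emph{Step 1: the lattice near a point.} Fix $y$, and take $c$ as in Lemma \ref{lem:euler}. The operator $\nabla_c$ on $V\otimes\cR$ has degree one, and the degrees occurring in $\cR/d^n$ are less than $n$. Hence $\tau=\exp(\nabla_c)$ is defined on the $d$-adic completions of $\cR$ and $V\otimes\cR$. It fixes $d$, and $\tau(z)\equiv z+\partial_cf$ modulo $d$. So it induces an isomorphism $\cO\cong\cO_0$.

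From $[\Theta,\nabla_c]=\nabla_c$ we get $\tau(\Theta+\nabla_c)\tau^{-1}=\Theta$. Therefore the $\cO_0$-lattice $\Xi_0=\tau(\Xi\otimes\cO)$ is stable under $\Theta$ and $\nabla_c$. Now $\Theta$ is the grading operator, and $\Xi_0$ is closed in $d^{-h}V\otimes\cO_0$. So $\Xi_0$ contains the homogeneous components of its elements, and it has a homogeneous basis.

The graded pieces of $\cO_0$ are those of $\cR$. Hence this basis has the form $(d^{-a_i}e_i)$ with $e_i\in V\otimes\cT_y$, and its $\cR$-span $\Xi^{\mathrm{gr}}$ contains all homogeneous elements of $\Xi_0$. In particular $\Xi^{\mathrm{gr}}$ contains $d^hV$, so $(e_i)$ is a basis of $V\otimes\cT_y$ and $|a_i|\le h$. Also $\Xi^{\mathrm{gr}}$ is stable under $\nabla_c$, so its $d$-adic completion is stable under $\tau^{\pm1}$. We conclude that
\begin{equation}\label{eq:local}
\Xi\otimes\cO=\bigoplus_i\cO\,d^{-a_i}e_i .
\end{equation}

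\emph{Step 2: algebraization.} For $n\ge-h$, the module $\Fil^n$ is the kernel of $V\to Z:=d^{-h}\Xi/d^n\Xi$. The module $Z$ has a finite filtration whose graded pieces are finite projective over $(D/d)[1/p]$. By Lemma \ref{lem:taylor}, the map $Z\otimes_\cT\cT_y\to Z\otimes_{\BdR(D)}\cO$ is injective. Flatness of $\cT_y$ and \eqref{eq:local} then give
\[
\Fil^n\otimes_\cT\cT_y=\bigoplus_iJ^{n-a_i}\cT_y\,e_i .
\]
This holds for every $y$, and $\Fil^n=V$ away from $V(J)$. Hence $\Fil^{n+1}=J\Fil^n$ for $n\ge h$, so the Rees module $\bigoplus_nd^{-n}\Fil^n$ is finitely generated. By faithfully flat descent it is graded projective over the Rees algebra of $J\cT$. So it is graded free locally on $\Spec\cT$, which means that the filtration is locally split.

By \eqref{eq:local}, the lattice of this filtration agrees with $\Xi$ over every $\cO$. Since $(D/d)[1/p]\to\prod_y\cO/d$ is injective, the two lattices are equal.
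\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fisoc}]
Let $\cN\in\Vphi(X_\tr,B)$. The ideal $\varphi(I)$ is the unit ideal of $B(A)$, so the Frobenius of $\varphi^*\cN$ is an isomorphism. By Lemma \ref{lem:isoc}, $\varphi^*\cN=\mathsf G(\cF)$ for an $F$-isocrystal $\cF$. By the Beauville--Laszlo theorem, $\cN\subset\mathsf G(\cF)[1/I]$ is determined by the lattices $\Xi_A=\cN_A\otimes\BdR(A)$.

Lemma \ref{lem:sen} applies to $\Xi_D$ and gives a filtration of $\cF(P_1)$. Let $D'$ be the prism attached to the presentation $P^{(1)}$. Both pullbacks of the filtration to $P_1^{(1)}$ have the lattice $\Xi_{D'}$, so they agree by \eqref{eq:fil}. Hence $\cF$ is a filtered $F$-isocrystal and $\cN=\cN(\cF)$. Full faithfulness follows from Lemma \ref{lem:isoc} and \eqref{eq:fil}.
\end{proof}

\section{Frobenius modules over transversal prisms}\label{sec:frob}

In this section $(A,(d))$ is any transversal prism, and $B=B(A)$.

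\subsection{Boundedness of Frobenius invariants}

The next lemma is an elementary substitute for the Beilinson fiber square used in \cite{BS23,GR}. A similar iteration appears in \cite{DL}.

\begin{lem}\label{lem:rigid}
For $h\ge0$ there is an integer $L(h)$, independent of $A$, with the following property. Let $G\in\Mat_\nu(A)$, and let $\xi\in(A+p^{L(h)}A_1)^\nu$ satisfy $d^h\xi=G\varphi(\xi)$. Then $\xi\in A^\nu$.
\end{lem}

\begin{proof}
Consider the operator on expansions that discards the terms of degree less than $h$ and divides by $d^h$. It maps $A$ to $A$, and $A_m$ to $p^{-h}A_m$. If $m>h$, it also maps $A_m$ to $A_{m-h}$.

So if $\xi$ has entries in $A+p^aA_m$, the equation shows that it has entries in $A+p^{a-h}A_{pm}$. Choose $n$ with $p^n>h$ and put $L(h)=nh$. After $n$ steps, $\xi$ has entries in $A_{p^n}$. If $\xi$ has entries in $A_m$ with $m>h$, then it has entries in $A_{pm-h}$, and $pm-h>m$. Hence its entries lie in $\bigcap_mA_m=A$.
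\end{proof}

Let $M\in\Van(A)$. Since $U(A)$ is quasi-affine, $M$ is a subbundle of some $\cO^\nu$, and the quotient is a subbundle of some $\cO^{\nu'}$. So sections of $M$ have \emph{coordinates}. An element of $M\otimes B$ or $M\otimes A^\et$ lies in $\Gamma(M)$ if and only if its coordinates lie in $A$.

Over $A[1/d]$, the subbundle $\varphi^*M\subset\cO^\nu$ is a direct summand. Hence the Frobenius of $M$ is given in coordinates by $\xi\mapsto d^{-h}G\varphi(\xi)$, for some $h$ and some $G\in\Mat_\nu(A)$. Lemma \ref{lem:rigid} therefore gives
\begin{equation}\label{eq:rigid}
(M\otimes B)^{\varphi=1}=\Gamma(M)^{\varphi=1}[1/p].
\end{equation}

\subsection{Descent from the perfection}

\begin{thm}\label{thm:square}
Base change gives an equivalence
\[
\Van(A)\xrightarrow{\ \sim\ }\Vphi(B(A))\times_{\Vphi(B(A_\perf))}\Van(A_\perf).
\]
\end{thm}

For $N\in\Vphi(B)$ and a row vector $e$ of elements of $N$, write $\Phi(e)=\varphi_N(\varphi^*e)$. The following lemma corrects an approximate Frobenius relation over $A$ to an exact one.

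\begin{lem}\label{lem:newton}
Given $h,c,a\geq0$, there is $a'$, independent of $A$ and $N$, with the following property. Suppose that
\[
d^h\Phi(e)=eG,\qquad d^he=\Phi(e)(H+Z),
\]
where $G\in p^{-c}\Mat(A_1)$, $H\in\Mat(A)$ and $Z\in p^{a'}\Mat(A_1)$. Then there are $\tilde e\in e\,(1+p^a\Mat(A_1))$ and $\tilde H\in\Mat(A)$ with $d^h\tilde e=\Phi(\tilde e)\tilde H$.
\end{lem}

\begin{proof}
Put $\tilde e=e(1+GY_1)$ and $\tilde H=H+Y_2$. It suffices to solve
\[
Y_2-d^{2h}Y_1=Z-\varphi(GY_1)(H+Y_2).
\]
Let $j=2(2h+c+1)$ and $b=j+c+1$. Put $\Sigma=p^b\Mat(A_1)\times\Mat(A)$. For a matrix $S$ over $B$, split its expansion as $S_{<j}+S_{\ge j}$ and set $\rho(S)=(-d^{-2h}S_{\ge j},\,S_{<j})$. The expansions show that
\begin{align*}
\rho(\Mat(A_1))&\subset p^{-2h}\Mat(A_1)\times p^{-j}\Mat(A),\\
\rho(\Mat(A_p))&\subset p^{j/2-2h}\Mat(A_1)\times p^{-j}\Mat(A).
\end{align*}
For $(Y_1,Y_2)\in\Sigma$, the matrices $\varphi(GY_1)H$ and $\varphi(GY_1)Y_2$ lie in $p^{b-c}\Mat(A_p)$, which $\rho$ maps into $p\Sigma$. The first is linear in $Y_1$ and the second is bilinear. If $a'\ge a+b+2h$, then $\rho(Z)\in p^a\Sigma$. Hence
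\[
(Y_1,Y_2)\mapsto\rho\bigl(Z-\varphi(GY_1)(H+Y_2)\bigr)
\]
is a $p$-adic contraction of $p^a\Sigma$. Its fixed point solves the equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
\emph{Full faithfulness.} We use internal Homs and \eqref{eq:rigid}. It remains to show that a solution $\xi\in A^\nu$ of $d^h\xi=G\varphi(\xi)$ is divisible by $p$ if it is so over $A_\perf$. In that case, for large $n$, the vector $\varphi^n(\xi)$ is divisible by $d^{(h+1)p^n}$ modulo $p$. Iterating the equation $n$ times shows that $\xi$ is divisible by $d^{p^n}$ modulo $p$. Hence $\xi\equiv0$.

\emph{Essential surjectivity.} Let $(N,M')$ be an object of the fiber product. Call the prism $(A,\varphi^n(d))$, viewed over $A$ through $\varphi^n$, \emph{level $n$}. At each level we keep the letters $A,B,d,N$ for the base changed objects. For every $a$, the ring $(A_\perf)_1/p^a$ is the colimit over the levels of the rings $A_1/p^a$. So elements over $B(A_\perf)$ can be approximated at a finite level, and congruences that hold over $(A_\perf)_1$ hold at all high levels.

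The rings $A$ and $A_\perf$ have the same idempotents, so we may assume that $M'$ has constant rank $r$. Then $N$ has rank $r$ at high levels, since an idempotent in $pA_1$ is zero.

\emph{Step 1: generators.} Choose a row $e'$ of global sections that generate $M'$. For large $h$ we have $d^he'=\Phi(e')H'$ with $H'\in\Mat(A_\perf)$, and $d^hN\subset\varphi^*N\subset d^{-h}N$. Approximate $e'$ and $H'$ at a finite level by a row $e$ in $N$ and a matrix $H\in\Mat(A)$.

Fix generators $n$ of $N$ at level zero, coming from an idempotent matrix over $B$. We have $n=e'S'$ for a matrix $S'$ over $B(A_\perf)$. Approximate $S'$ as well, and invert a matrix close to $1$. This gives $n=eS$ at high levels, with $S$ bounded independently of the quality of the approximation. It follows that $d^h\Phi(e)=eG$, with $G$ bounded in the same sense. Using $\Phi(n)=\Phi(e)\varphi(S)$, we also get $d^he-\Phi(e)H=\Phi(e)Z$, with $Z$ as small as we like.

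By Lemma \ref{lem:newton}, at a high level there are generators $e$ of $N$, arbitrarily close to $e'$, such that
\[
d^he=\Phi(e)H,\qquad H\in\Mat(A).
\]
In the same way, and with the same $h$, we find generators $e^*$ of $N^\vee$ close to generators $e'^*$ of $M'^\vee$, with a matrix $H^*$.

\emph{Step 2: the bundle at a high level.} Consider the pairing matrices $\Pi=\langle e^*,e\rangle$ over $B$ and $\Pi'=\langle e'^*,e'\rangle$ over $A_\perf$. The $r\times r$ minors of $\Pi'$ generate an ideal that contains some $(p,d)^{a_0}$. We may assume that $\Pi\equiv\Pi'$ modulo $p^a(A_\perf)_1$, where $a>\max(a_0,L(2h))$. At a high level, $\Pi$ then has entries in $A+p^aA_1$. It satisfies
\[
d^{2h}\Pi={}^tH^*\,\varphi(\Pi)\,H .
\]
By Lemma \ref{lem:rigid}, $\Pi$ has entries in $A$.

The entries of $\Pi-\Pi'$ lie in $A_\perf\cap p^a(A_\perf)_1=(p,d)^a$. Let $\fb$ be the ideal of $r\times r$ minors of $\Pi$. Then $(p,d)^{a_0}\subset\fb+(p,d)^{a_0+1}$ over $A_\perf$, and hence at a high level. By Nakayama's lemma, $(p,d)^{a_0}\subset\fb$. The larger minors of $\Pi$ vanish in $B$, hence in $A$. So the image of $\Pi$ on $U(A)$ is a subbundle $M$ of rank $r$, and $M\otimes B=N$. The rows $e$ and $e^*$ generate $M$ and $M^\vee$.

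The relation $d^he=\Phi(e)H$ shows that $M[1/d]\subset\varphi_N(\varphi^*M[1/d])$. The dual relation gives the opposite inclusion. Thus $M\in\Van(A)$. Finally, Lemma \ref{lem:rigid} shows that $\langle e'^*,e\rangle$ and $\langle e^*,e'\rangle$ have entries in $A_\perf$, since they are also close to $\Pi'$. Hence the pullback of $M$ to $U(A_\perf)$ is $M'$.

\emph{Step 3: lowering the level.} By induction, it suffices to descend from level one to level zero. The ring $B$ at level one is $B'=A_p[1/p]\subset B$, and the transition map is $\varphi\colon B\to B'$. We are given $M_1\in\Van(A,\varphi(d))$ with $M_1\otimes B'=N\otimes_{B,\varphi}B'$. Hence $(M_1\otimes B)[1/d]=\varphi^*N[1/d]\cong N[1/d]$.

By the Beauville--Laszlo theorem along $V(d)\subset\Spec A[1/p]$, there is a bundle $M$ on $U(A)$ with $M[1/d]=M_1[1/d]$ and $M\otimes B=N$. Consider
\[
\psi\colon\varphi^*M[1/\varphi(d)]=\varphi^*M_1[1/\varphi(d)]\xrightarrow{\varphi_{M_1}}M_1[1/\varphi(d)].
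\]
Over $B'$ this is the identity of $N\otimes_{B,\varphi}B'$. The rings $A[1/p]$ and $B'$ have the same completion along $\varphi(d)$, so $\psi$ extends to an isomorphism $\varphi^*M\cong M_1$. After inverting $d$, it defines a Frobenius on $M$ that induces $\varphi_N$. This $M$ is the required object.
\end{proof}

\section{Realization functors for log prismatic crystals}\label{sec:real}

\subsection{The crystalline realization and the association}

For $\cE\in\Van(X_\Delta)$, let $T_{\mathrm{fisoc}}(\cE)$ be the filtered $F$-isocrystal that corresponds to $(\cE_A\otimes B(A))_A$ under Proposition \ref{prop:fisoc}.

Let $\cL\in\mathrm{Loc}_{\bZ_p}(X_\eta)$, viewed as a Laurent $F$-crystal. A perfect prism $A=\Ainf(S)\in X_\tr$ is \emph{large} if $S=S[1/p]^\circ$, the ring $S$ is a $\bZ_p[\mu_{p^\infty}]$-algebra, and $\cL_A$ has a $\varphi$-invariant basis. Then $T_A=\cL_A^{\varphi=1}$ is free over the ring $(A^\et)^{\varphi=1}\subset A$. Tensor products with $T_A$ are taken over this ring. Note that $B(A)[1/\mu]$ is the usual variant $B_{\max}(S)$ of $B_{\mathrm{crys}}(S)$.

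\begin{dfn}\label{def:ass}
An \emph{association} between $\cL$ and a filtered $F$-isocrystal $\cF$ is a family of $\varphi$-equivariant isomorphisms
\[
\vartheta_A\colon T_A\otimes B(A)[1/\mu]\cong\cF(A_1)[1/\mu],
\]
functorial in large $A$, that are filtered after base change to $B_{\mathrm{dR}}(S)$. The last condition means that $\vartheta_A$ carries $T_A\otimes\BdR(A)$ onto $\cN(\cF)_A\otimes\BdR(A)$.
\end{dfn}

If $\cL=T_\et(\cE)$ and $A$ is large, then
\begin{equation}\label{eq:bms}
\Gamma(\cE_A)[1/\varphi^{-1}(\mu)]=T_A\otimes A[1/\varphi^{-1}(\mu)].
\end{equation}
For $S=\cO_C$ this is \cite[Lemmas 4.6 and 4.26]{BMS}. The proof there bounds the poles in terms of the poles of $\varphi_\cE^{\pm1}$. The general case then follows from Lemma \ref{lem:int}, because $S/p\to\prod\cO_C/p$ is injective; see also \cite[Lemma 3.13]{GR}. Since $\varphi^{-1}(\mu)$ is a unit of $\BdR(A)$, the equality \eqref{eq:bms} gives an association $\vartheta(\cE)$ between $T_\et(\cE)$ and $T_{\mathrm{fisoc}}(\cE)$.

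\begin{lem}\label{lem:pair}
Let $A$ be transversal and $M\in\Van(A)$. Let $\sigma\in(M\otimes B(A))^{\varphi=1}$ and $s\in(M\otimes A^\et)^{\varphi=1}$. Suppose that they correspond under \eqref{eq:bms} for every map of prisms $A\to\Ainf(\cO_C)$. Then they come from the same element of $\Gamma(M)$.
\end{lem}

\begin{proof}
By \eqref{eq:rigid}, $p^c\sigma\in\Gamma(M)$ for some $c$. Then $p^c\sigma-p^cs$ is a section of a local system that vanishes at all geometric points of the perfectoid space of $A_\perf$. So it is zero. The coordinates of $s$ therefore lie in $A[1/p]\cap A^\et=A$.
\end{proof}

\subsection{The proof of Theorem \ref{main1}}

\begin{lem}\label{lem:glue}
Let $(\cL,\cF,\vartheta)$ be a triple, put $\cN=\cN(\cF)$, and let $A=\Ainf(S)\in X_\tr$ be perfect. There is $M\in\Van(A)$ with isomorphisms $M\otimes B(A)\cong\cN_A$ and $M\otimes A^\et\cong\cL_A$ that induce $\vartheta$ on the large prisms over $A$.
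\end{lem}

\begin{proof}
First let $S=S[1/p]^\circ$. Let $\varpi\in S^\flat$ be the image of $d$, and put $\cY=\mathrm{Spa}(A)\smallsetminus V(p,d)$. By \cite[Theorem 3.8]{Ked}, vector bundles on $U(A)$ and on $\cY$ are the same. Cover $\cY$ by
\[
\cY^+=\{|[\varpi]|\le|p|\},\qquad\cY^-=\{|p|\le|[\varpi]|\}.
\]
The ring of $\cY^+$ is $B(A)$. Put $\cY^\circ=\{[\varpi]\ne0\}$.

Suppose that $A$ is large, and let $\cV=T_A\otimes\cO_{\cY^\circ}$. On $\cY^\circ\cap\cY^+$, the map $\vartheta_A$ identifies $\cV[1/\mu]$ with $\cN_A[1/\mu]$. We have $(\mu)=(d\,\varphi^{-1}(\mu))$, and by the filtration condition $\vartheta_A$ has no zero or pole along $d$. The element $\varphi^{-1}(\mu)$ is invertible on $\cY^-$. Hence $\cV|_{\cY^-}$ and $\cN_A$ glue to a bundle $M$, and $M[1/\varphi^{-1}(\mu)]=\cV[1/\varphi^{-1}(\mu)]$ on $\cY^\circ$.

Pulling back by $\varphi$ gives $\varphi^*M[1/\mu]\cong\cV[1/\mu]$. On $\cY^-$ this is an isomorphism $\varphi^*M[1/d]\cong M[1/d]$. It agrees with $\varphi_\cN$ on $\cY^+\cap\cY^-$, because $\vartheta_A$ is $\varphi$-equivariant. So $M$ has the required properties.

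If $A$ is not large, pass to a large pro-finite \'etale cover. Vector bundles on open subsets of $\cY^\circ$ satisfy descent for such covers \cite[Proposition 19.5.3]{SW}. So $\cV$ and $\vartheta$ descend, and the same gluing applies.

For general $S$, put $S'=S[1/p]^\circ$ and $A'=\Ainf(S')$. The ring $S$ contains all topologically nilpotent elements of $S'$ \cite[Lemma 3.21]{BMS}. Put $\Lambda=W((S/p)_{\mathrm{red}})$ and $\Lambda'=W((S'/p)_{\mathrm{red}})$. Then $A=A'\times_{\Lambda'}\Lambda$, and $A'\to\Lambda'$ is surjective. On $A'/A=\Lambda'/\Lambda$, the element $d$ acts as $p$ times a unit. Hence
\begin{align*}
A[1/g]&=A'[1/g]\times_{\Lambda'[1/p]}\Lambda[1/p]\qquad(g=p,\ d,\ pd),\\
B(A)&=B(A')\times_{\Lambda'[1/p]}\Lambda[1/p].
\end{align*}
By Milnor patching, the object already constructed over $A'$ and the module $\cN_A\otimes\Lambda[1/p]$ glue to $M\in\Van(A)$ with $M\otimes B(A)=\cN_A$. Since $A^\et=A'^\et$, the lemma follows.
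\end{proof}

\begin{thm}\label{thm:class}
The functor $\cE\mapsto(T_\et(\cE),T_{\mathrm{fisoc}}(\cE),\vartheta(\cE))$ is an equivalence from $\Van(X_\Delta)$ to the category of triples. The functor $T_{\mathrm{fisoc}}$ is fully faithful up to isogeny.
\end{thm}

\begin{proof}
Full faithfulness follows from Lemma \ref{lem:pair}, applied to internal Homs.

Let $(\cL,\cF,\vartheta)$ be a triple and $A\in X_\tr$. Lemma \ref{lem:glue} gives an object over $A_\perf$. By Theorem \ref{thm:square}, it descends to $M_A\in\Van(A)$ with $M_A\otimes B(A)=\cN(\cF)_A$. We also have $M_A\otimes A^\et\cong\cL_A$, since this holds over the perfection. By Lemma \ref{lem:pair}, $M_A$ with these two identifications is unique up to unique isomorphism. Hence the $M_A$ form an analytic $F$-crystal, and it realizes the triple.

The last assertion follows from Proposition \ref{prop:fisoc}, from \eqref{eq:rigid} over $D$, and from the injectivity of $D^{(1)}\to B(D^{(1)})$.
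\end{proof}

\section{The \'etale realization functor}\label{sec:et}

The functor $T_\et$ is faithful, because $D\to D^\et$ is injective.

In Subsections \ref{sec:points}--\ref{sec:suff} we assume that $k$ is algebraically closed. This is harmless. Base change to $W(\overline k)$ does not change the rings $\cO_x$, and it replaces $D$ by a completely faithfully flat extension. What we shall prove is that a certain ideal of $D$ is open and that certain elements of $D^\et$ lie in $D$. Both properties descend, the second by Lemma \ref{lem:int}.

\subsection{Specialization at classical points}\label{sec:points}

Fix $\cE\in\Van(X_\Delta)$ and a closed point $x$. Near $x$, choose a chart by the sharp monoid $Q_x=\cM_{X,x}/\cO^\times_{X,x}$. The prism $(W,(p))$, with $Q_x\smallsetminus\{0\}$ mapped to $0$, is a log prism over $x$. Let $V_x$ be the value of $\cE$ on it. It is a $\varphi$-module over $K_0$.

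We say that $A\in X_\tr$ is \emph{supported at $x$} if $R\to A/(p,I)$ kills a power of $\fm_x$. A \emph{splitting} of such an $A$ is a lift $\beta\colon Q_x\to\cM_A$ of the chart with $\delta_{\log}=0$. Two splittings differ by a homomorphism $\eta\colon Q_x^\gp\to1+I$.

\begin{lem}\label{lem:dwork}
There are commuting nilpotent operators $N_\ell$ on $V_x$, linear in $\ell\in\Hom(Q_x^\gp,\bZ)$, with the following property. For $A$ supported at $x$ and a splitting $\beta$, there is a $\varphi$-equivariant isomorphism
\[
\iota_\beta\colon V_x\otimes_{K_0}B(A)[1/I]\cong\cE_A\otimes B(A)[1/I].
\]
It is functorial in $(A,\beta)$, it specializes to the identity along any map $A\to W$ of log prisms over $X$, and $\iota_{\beta\eta}=\iota_\beta\circ\exp(N_{\log\eta})$.
\end{lem}

\begin{proof}
This is Dwork's trick. Apply Construction \ref{con:sharp} to $\Lambda^{(i)}=W[Q_x\oplus(Q_x^\gp)^i]$ and its augmentation ideal. We get a cosimplicial log prism $\Lambda^{(\bullet)\sharp}$ over $x$. Let $\mathfrak k\subset\Lambda_1^{(i)}$ be the ideal generated by the $q/p$ with $0\ne q\in Q_x$. The quotient by $\mathfrak k$ is the subring of $Q_x$-degree zero, and $\varphi^j(\mathfrak k)\subset p^{p^j-1}\mathfrak k$.

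Hence $1-\varphi$ is bijective on $\mathfrak kN$, for every finite projective $\varphi$-module $N$ over $\Lambda_1^{(i)}[1/p]$. So $\varphi$-equivariant maps modulo $\mathfrak k$ lift uniquely. For $i=0$, this identifies the value of $\cE$ on $\Lambda^{(0)\sharp}$ with the constant module $\varphi^*V_x\otimes\Lambda_1^{(0)}$. For $i=1$, it shows that the descent datum is an automorphism $g(v)$ that depends only on the torus coordinates $v$. The cocycle condition reads $g(vv')=g(v)g(v')$. Thus $g(v)=\exp(N_{\log v})$ for commuting operators $N_\ell$. Compatibility with Frobenius gives $N_\ell\varphi=p\varphi N_\ell$, so they are nilpotent.

Given $(A,\beta)$, the map $\varphi^n\circ\beta\colon W[Q_x]\to A$ sends the augmentation ideal into $(p,I)$ for large $n$. It induces a map $\Lambda^{(0)\sharp}\to A^\sharp$ of log prisms over $X$, where $A^\sharp$ now carries the structure pulled back along $\varphi^{n+1}\colon A\to A^\sharp$. So we obtain
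\[
(\varphi^{n+1})^*V_x\otimes B(A)\cong(\varphi^{n+1})^*\cE_A\otimes B(A).
\]
Composing with the Frobenius isomorphisms on both sides gives $\iota_\beta$, which does not depend on $n$. The splittings $\beta$ and $\beta\eta$ give a map $\Lambda^{(1)\sharp}\to A^\sharp$ with $v\mapsto\eta^{p^n}$. This yields the last formula, after we transport the $N_\ell$ to $V_x$ and multiply them by a fixed nonzero constant.
\end{proof}

Let $y\colon R\to\cO_L$ be a point specializing to $x$, with $L/K_0$ finite. Let $Q_y\subset Q_x$ be the face of elements that do not vanish at $y$. Let $\mathrm{val}_y\colon Q_y^\gp\to\bQ$ be the $p$-adic valuation at $y$. Let $C$ be a completed algebraic closure of $L$. A choice of lifts $q^\flat$ makes $A=\Ainf(\cO_C)$ an object of $X_\tr$ with a splitting $\beta$ and a map $A\to W$. Other choices of $L\subset C$ and of the $q^\flat$ give isomorphic log prisms, compatibly with the maps to $W$.

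\begin{lem}\label{lem:point}
Let $s$ be a global section of $T_\et(\cE)$, and let $s_A\in(\cE_A\otimes A^\et)^{\varphi=1}$ be its value on $A$. Then $s_A\in\Gamma(\cE_A)$. Its specialization $s_y\in V_x$ has the following properties.
\begin{enumerate}
\item If $s_y=0$, then $s_A=0$.
\item $N_\ell s_y=0$ whenever the restriction of $\ell$ to $Q_y^\gp$ is a rational multiple of $\mathrm{val}_y$.
\item If $N_\ell s_y=0$ for all $\ell$, then $s_A=\iota_\beta(s_y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $B=B(A)$. By \eqref{eq:bms}, $s_A=\iota_\beta(s_1)$ with $s_1\in V_x\otimes B[1/t]$. Let $B_{\mathrm{st}}$ be the polynomial ring $B[1/t][Y]$ in $Y=\log[p^\flat]$. We have $B_{\mathrm{st}}^{G_L}=K_0$ by \cite{Fon}, since $\varphi$ embeds $B[1/t]$ in $B_{\mathrm{crys}}$.

Choose a retraction $\rho\colon Q_x^\gp\to Q_y^\gp$, and put $\lambda(q)=\log[\rho(q)^\flat]\in B_{\mathrm{st}}$. For $\gamma\in G_L$ we have $\gamma\lambda=\lambda+tc_\gamma$ with $c_\gamma\in\Hom(Q_x^\gp,\bZ_p)$. The element $\gamma$ extends to an automorphism of the log prism $A$ over $X$ that sends $\beta$ to $\beta\cdot[\epsilon]^{c_\gamma}$. This automorphism fixes $s_A$, so $\exp(tN_{c_\gamma})\gamma(s_1)=s_1$. Hence
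\[
s_2:=\exp(N_\lambda)s_1\in V_x\otimes B_{\mathrm{st}}^{G_L}=V_x .
\]

Write $\lambda=Y\ell_0+b$, where $\ell_0=\mathrm{val}_y\circ\rho$. The values of $b$ are logarithms of Teichm\"uller units, so they lie in the kernel of $B\to K_0$. Since $s_1=\exp(-YN_{\ell_0}-N_b)s_2$ does not involve $Y$, we get
\[
N_{\ell_0}s_2=0,\qquad s_1=\exp(-N_b)s_2\in V_x\otimes B .
\]
So $s_A\in\cE_A\otimes B[1/d]$. By \eqref{eq:bms} it has no pole along $d$. By \eqref{eq:rigid}, its coordinates lie in $A[1/p]\cap A^\et=A$. Specializing to $W$ gives $s_y=s_2$. This proves (1) and (3).

If $\ell$ vanishes on $Q_y$, then $\beta\mapsto\beta\cdot[\epsilon]^\ell$ defines an automorphism of the log prism that is the identity on the ring $A$. Hence $N_\ell s_1=0$, and so $N_\ell s_y=0$. Together with $N_{\ell_0}s_y=0$, this proves (2).
\end{proof}

\subsection{The proof of the exactness part of Theorem \ref{main2}}

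\begin{prop}\label{prop:nonvan}
Let $s\colon\cO_\Delta\to\cE$ be a morphism in $\Van(X_\Delta)$. If $s$ vanishes nowhere on $\Spec D^\et/p$, then it vanishes nowhere on $U(D)$.
\end{prop}

\begin{proof}
Let $\fb\subset D$ be the ideal generated by the coordinates of $s$. Suppose that a prime $\fp\supset\fb$ does not contain $(p,d)$. Choose a valuation ring of $\mathrm{Frac}(D/\fp)$ that dominates a maximal ideal of $D/\fp$. The ideal generated by $p$ and $d$ in it is nonzero and proper. Passing to the corresponding rank one subquotient, we get a map $g\colon D\to\cO_C$ that kills $\fb$, such that $g(p)$ and $g(d)$ are topologically nilpotent and not both zero. By hypothesis $g(p)\ne0$.

Call such a map $g$ a \emph{zero} of $s$. Since $s$ is $\varphi$-invariant, a map $g$ with $g(d)\ne0$ is a zero if and only if $g\varphi$ is. So one of the following two cases occurs.

\emph{Case 1: all $g\varphi^n$ are zeros.} Let $\kappa$ be the residue field of $C$. Let $g_0\colon D\to W(\kappa)$ be the $\delta$-map that lifts the reduction of $g$, and choose a lift $W(\kappa)\subset\cO_C$. For $a\in D$ we have $\varphi^n(a)=\sum_ip^i\delta_i(a)^{p^{n-i}}$, where the $\delta_i(a)$ are the Witt components of $a$. Hence $g\varphi^n(a)-g_0\varphi^n(a)\to0$. As $\varphi$ is an isometry of $W(\kappa)$, we get $g_0(\fb)=0$.

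Let $R_0$ be the perfection of the image of $R$ in $\kappa$. Then $g_0$ factors through $W(R_0)\subset W(\kappa)$. Specializing to a closed point $x$ of $\Spec R_0$, we find that $s$ is zero in $V_x$. Since $R$ is flat over $W$, some classical point $y$ specializes to $x$. By Lemma \ref{lem:point}(1), $T_\et(s)$ vanishes at $y$. This is a contradiction.

\emph{Case 2: some zero $g$ has $g(d)=0$.} Let $y=g|_R$. Then $g$ extends to $\overline D_y\to\cO_C$, say with $w\mapsto w_0$. By Lemma \ref{lem:D}(3), the rule $w\mapsto\lambda w_0$ defines a map $\overline D_y\to\cO_C\langle\lambda\rangle$.

The section $s$ is killed by $\Theta$ and the $\nabla_\ell$, so these derivations preserve $\fb\overline D_y[1/p]$. By Lemma \ref{lem:euler}, the ideal $\fb\,C\langle\lambda\rangle$ is stable under $\lambda\,\partial/\partial\lambda$. It vanishes at $\lambda=1$, so it is zero. Setting $\lambda=0$, we see that the pullback of $s$ to $\Ainf(\cO_C)$ vanishes at $\theta\colon\Ainf(\cO_C)\to\cO_C$.

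For $n\geq1$ we have $\theta\varphi^{-n}(d)\ne0$. By induction, $s$ vanishes at every $\theta\varphi^{-n}$. So its coordinates in $\Ainf(\cO_C)$ are divisible by every $\varphi^n(d)$, and they vanish modulo $p$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
The functor $T_\et$ is faithful and exact. Suppose that the image of $0\to\cE_1\to\cE_2\to\cE_3\to0$ is exact. By faithfulness the sequence is a complex. The ranks $r_i$ of the $\cE_i$ are described by idempotents of $D\subset D^\et$, so they agree with the ranks of the local systems. We may therefore assume that they are constant, and then $r_2=r_1+r_3$.

Apply Proposition \ref{prop:nonvan} to the internal Hom sections given by $\wedge^{r_1}\cE_1\to\wedge^{r_1}\cE_2$ and $\wedge^{r_3}\cE_2\to\wedge^{r_3}\cE_3$. On every fiber over $U(D)$, the map $\cE_1\to\cE_2$ is then injective and $\cE_2\to\cE_3$ is surjective. So the sequence is exact over $D$, and hence over every log prism.
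\end{proof}

\subsection{The proof of the sufficiency part of Theorem \ref{main2}}\label{sec:suff}

Assume (a), (b) and (c). These conditions pass to strict \'etale $X'\to X$. By internal Homs, it suffices to show that a global section $s$ of $T_\et(\cE)$ lies in $\Gamma(\cE_D)$. Compatibility with the descent datum is then automatic, as $D^{(1)}\subset (D^{(1)})^\et$.

Fix a closed point $x$. We identify the points $y$ of Lemma \ref{lem:point} with the closed points of $\Spec\cO_x[1/p]$.

\emph{Step 1: $s_y$ does not depend on $y$.} Let $\fp$ be a minimal prime of $\cO_x$. The ring $\cO_x/\fp$ is finite over some $W[[t_1,\dots,t_e]]$. Let $S$ be its absolute integral closure. Consider all maps $y\colon S\to\cO_{\overline{K}_0}$ that lie over points of the open unit polydisc.

We claim that $a\in S[1/p]$ lies in $S$ if $|y(a)|\le1$ for all these $y$. Indeed, the conjugates of $a$ have the same property. So the coefficients of the minimal polynomial of $a$, which lie in $W[[t_1,\dots,t_e]][1/p]$, are bounded by $1$ on the open polydisc. Hence they lie in $W[[t_1,\dots,t_e]]$.

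Thus $S/p\to\prod_y\cO_C/p$ is injective. The $p$-completion $\widehat S$ is perfectoid and $p$-torsion free, and the chart lifts to $Q_x\to\widehat S^\flat$. So $\Ainf(\widehat S)\in X_\tr$. By Lemmas \ref{lem:point} and \ref{lem:int}, the section $s$ has coordinates in $\Ainf(\widehat S)$.

The ring $S$ is local with residue field $k$. Hence the composite $\Ainf(\widehat S)\to\Ainf(\cO_C)\to W$ does not depend on $y$. So $s_y$ is constant on each irreducible component of $\Spec\cO_x[1/p]$. By (b), it is a single element $s_x\in V_x^{\varphi=1}$.

\emph{Step 2: $N_\ell s_x=0$ for all $\ell$.} Suppose not. Then the functionals in Lemma \ref{lem:point}(2), for varying $y$, do not span $\Hom(Q_x^\gp,\bQ)$. So some $q\ne0$ in $Q_x^\gp$ satisfies $q\in Q_y^\gp$ and $\mathrm{val}_y(q)=0$ for all $y$. Then $q$ restricts to a unit of $\cO_x[1/p]$, of absolute value one at every $y$. By the claim in Step 1, this unit and its inverse are integral over $\cO_x$. This contradicts (c).

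\emph{Step 3: finite subschemes.} The ring $\cO_x$ is Cohen--Macaulay, because $P$ is. Choose $t_1,\dots,t_e\in R$ such that $p,t_1,\dots,t_e$ is a system of parameters at $x$, and let $n\ge1$. Then $\cO_x$ is finite free over $W[[t_1^n,\dots,t_e^n]]$. By (a), it is \'etale with trivial log structure away from the zeros of a nonzero power series. Choose $(a_i)\in(pW)^e$ at which this series does not vanish, and put
\[
R'=\cO_x/(t_1^n-a_1,\dots,t_e^n-a_e),\qquad X'=\Spf R'.
\]
Then $R'[1/p]$ is a finite product of fields, with trivial log structure. After localizing $P$ near $x$, we get a presentation of $X'$ by adding lifts of the $t_i^n-a_i$ to $f$. Let $D'$ be its prism. We claim that $s\in\Gamma(\cE_{D'})$.

By Step 2 and Lemma \ref{lem:dwork}, $\iota_\beta(s_x)$ does not depend on $\beta$. So it defines a $\varphi$-invariant element $\sigma\in\cE_{D'}\otimes B(D')[1/d]$ compatible with the descent datum. By Lemma \ref{lem:point}(3), $\sigma$ agrees with $s$ along every map $D'\to\Ainf(\cO_C)$. Here $C$ may be arbitrary, because $R'$ is finite over $W$, so that the log prism $\Ainf(\cO_C)$ comes from the completed algebraic closure of $K_0$.

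Suppose that $\sigma$ has a pole of order $j>0$ along $d$. Let $\overline\sigma\ne0$ be the reduction of $d^j\sigma$ modulo $d$. It is killed by all $\nabla_\ell$. Let $y\colon R'\to\cO_C$. The element $\overline\sigma$ vanishes at $w=0$, since $s$ has no pole on $\Ainf(\cO_C)$. The point $y$ lies in the torus, and $R'[1/p]$ is \'etale. So the equations of $X'$ have a Jacobian matrix of full rank at $y$ with respect to the $\partial_\ell$. Hence every $\partial/\partial w_i$ is a $C$-linear combination of the derivations $\nabla_\ell$ of $\overline{D'}_y[1/p]$.

It follows that the Taylor series of $\overline\sigma$ at $w=0$ is zero. This holds for every $y$, so $\overline\sigma=0$ by Lemma \ref{lem:D}(2),(3). Therefore $\sigma$ has no pole, and Lemma \ref{lem:pair} proves the claim.

\emph{Step 4: conclusion.} The prism $D'$ is the prismatic envelope of a completed localization of $D$ along a sequence that is regular modulo $(p,d)$. As in Lemma \ref{lem:D}(2), $D'/(p,d)$ is a nonzero free module over $D/(p,d)\otimes_RR'$.

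Let $x$ and $n$ vary. By Krull's intersection theorem, $R/p\to\prod R'/p$ is injective. Since $D/(p,d)$ is free over $R/p$, the map $D/(p,d)\to\prod D'/(p,d)$ is injective. By Step 3 and Lemma \ref{lem:int}, $s\in\Gamma(\cE_D)$. \qed

\subsection{The proof of the necessity part of Theorem \ref{main2}}

The following construction gives $F$-crystals whose \'etale realization is split.

\begin{construction}\label{con:Mc}
Let $A$ be transversal and $j\ge1$. Let $c\in A/I^j$ map to zero in $A_\perf/I^j$, and let $\tilde c\in A$ be a lift. Put
\[
N_c=B(A)(e_0+\tilde ce_1)\oplus I^jB(A)e_1,\qquad\varphi(e_0)=e_0,\quad\varphi(e_1)=p^{-j}e_1 .
\]
Then $N_0=(A\oplus A\{j\})\otimes B(A)$, where $A\{j\}$ is the Breuil--Kisin twist \cite[\S2]{BL}. Over $A_\perf$ we have $N_c=N_0$. Theorem \ref{thm:square} gives $M_c\in\Van(A)$ with $M_c\otimes B(A)=N_c$, whose pullback to the perfection is $A_\perf\oplus A_\perf\{j\}$. It is functorial in $(A,c)$.

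So a global section $c$ of $\cO_\Delta/I^j$ that vanishes on perfect prisms gives $\cE_c\in\Van(X_\Delta)$ with $T_\et(\cE_c)=\bZ_p\oplus\bZ_p(j)$. If $T_\et$ is full, then $\cE_c$ has a $\varphi$-invariant section $ae_0+be_1$ that equals $e_0$ on perfect prisms. Here $a$ and $b$ are global sections of $B$ with
\begin{equation}\label{eq:ab}
\varphi(a)=a,\qquad\varphi(b)=p^jb,\qquad b\equiv ac\pmod{I^j},
\end{equation}
and $a=1$ on perfect prisms.
\end{construction}

Now assume that $T_\et$ is fully faithful on every strict \'etale $X'\to X$.

\emph{Condition (a).} We first show that every global section $c$ as above is zero in $(D/d^j)[1/p]$. By Lemma \ref{lem:isoc}, the sections $a$ and $b$ come from elements of $\cT$ that are killed by all $\partial_\ell$. The ring $\cT$ is normal, and the $\partial_\ell$ span its tangent sheaf on a dense open set. So these elements lie in the finite product of finite extensions of $K_0$ formed by the locally constant functions. The map $\varphi$ preserves this algebra, and each component of $\varphi(b)$ has the absolute value of some component of $b$. Hence $b=0$. Also $a=1$ near $V(J)$. So \eqref{eq:ab} gives $c=0$.

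Take $j=1$ and a nilpotent $c\in R$. It vanishes on perfect prisms, because perfectoid rings are reduced. Since $R\subset D/d$, we conclude that $R$ is reduced. By excellence, so is every $\cO_x$.

Suppose that the log structure is nontrivial at a generic point, corresponding to a prime $\fp\subset P$. Then $Q\cap\fp\ne\emptyset$. The maximal ideal of $P_\fp$ is $JP_\fp$, so $P_\fp$ is regular. Its quotient by the nonzero ideal generated by $Q\cap\fp$ is also regular, being a local ring of a toric stratum. Hence some $q\in Q\cap\fp$ does not lie in $J^2P_\fp$. Choose $g\in R$ outside $\fp$ with $gq=0$ in $R$.

On a log prism $A$, lift $g$ to $\tilde g\in A$. Lift $q$ to $\cM_A$, and let $\tilde q\in A$ be the image of this lift. Then $\tilde g\tilde q\in I$. So $c=\tilde g^2\tilde q\in I/I^2$ does not depend on the lifts. It is nonzero in $(D/d^2)[1/p]$, because $(J/J^2)[1/p]$ embeds there by Lemma \ref{lem:taylor}.

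On the other hand, $c$ vanishes on perfect prisms in $X_\tr$. It suffices to check this on $\Ainf(\cO_C)$. If $\tilde g\in I$, it is clear. Otherwise $\tilde q\in I$. Since $\varphi(\tilde q)$ is a unit times $\tilde q^p$, the element $\tilde q$ is divisible by every $\varphi^n(d)$, hence by $p$. The same relation then forces $\tilde q=0$. This contradicts the first paragraph, with $j=2$.

\emph{Condition (b).} Suppose that $\cO_x[1/p]$ has a nontrivial idempotent. By Artin approximation, after passing to an \'etale neighborhood of $x$, we may assume that $\Spec R/p$ is connected and $\Spec R[1/p]$ is not. Then $\bZ_p=T_\et(\cO_\Delta)$ has a nontrivial idempotent endomorphism. But $D$ has no nontrivial idempotent, by Lemma \ref{lem:D}(2). So $T_\et$ is not full.

\emph{Condition (c).} Suppose that (c) fails at $x$. After passing to an \'etale neighborhood, there is $q\ne0$ in $Q_x^\gp$ that restricts to a unit $g$ of $R[1/p]$, and $R_1=R[g^{\pm1}]$ is finite over $R$. Indeed, these properties descend from $\cO_x$ by faithful flatness and then spread out.

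By (b), the finite map $\Spec R_1/p\to\Spec R/p$ is radicial. So $g^{p^n}\in R+pR_1$ for some $n$. Since $R_1/R$ is killed by a power of $p$, some power $g^N$ lies in $R^\times$. Then $m=q^Ng^{-N}\in\Gamma(X,\cM_X^\gp)$ is trivial on the generic fiber and nonzero in $Q_x^\gp$.

On log prisms, the lifts of $m$ with $\delta_{\log}=0$ form a flat torsor under $(1+I)^{\delta=0}$, by the proof of Lemma \ref{lem:D}(1). Push it out along the prismatic logarithm $\log_\Delta\colon(1+I)^{\delta=0}\to\cO_\Delta\{1\}^{\varphi=1}$ of \cite[\S2.5]{BL}. We get an extension of $F$-crystals
\[
0\to\cO_\Delta\{1\}\to\cE_m\to\cO_\Delta\to0,
\]
which is functorial in $(X,m)$. Let $X_1\to X$ be the equalizer of $m$ and $1$ in fs log formal schemes. It is finite over $X$ and has the same generic fiber. The extension splits on $X_1$, so $T_\et(\cE_m)$ splits.

However, $\cE_m$ does not split. Consider the prism $(A_{\mathrm{crys}}(\cO_C),(p))$ over $x$, with $Q_x\smallsetminus\{0\}$ mapped to $0$. Choose $\ell$ with $\ell(m)\ne0$. Multiplying the chart by $[\epsilon]^{p\ell}$ is an automorphism of this log prism that is the identity on the ring. It translates the fiber of $\cE_m$ over $1$ by $\ell(m)\log_\Delta([\epsilon]^p)$. This is not a torsion element, because $\log_\Delta([\epsilon]^p)$ is $\mu$ times a generator \cite[\S2.6]{BL}. So the fiber contains no global section, and $T_\et$ is not full. This completes the proof of Theorem \ref{main2}. \qed

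\subsection{The proof of Theorem \ref{main3}}\label{sec:counter}

Let $R$ be the quotient of $W\langle x_{ij}\mid1\le i,j\le3\rangle$ by the $2\times2$ minors, and let $X=\Spf R$. It is classical that $R$ is flat over $W$, normal and Cohen--Macaulay.

Let $(A,I)$ be a bounded prism over $X$, and lift the universal matrix to $\tilde x\in\Mat_3(A)$. The adjugate of $\tilde x$ has entries in $I$. Hence $\det\tilde x\in I$, and its class $c\in I/I^2$ does not depend on the lift. Moreover
\[
(\det\tilde x)^2=\det(\mathrm{adj}\,\tilde x)\in I^3,
\]
so $c^2=0$ in $I^2/I^3$. Since perfectoid rings are reduced, $c$ vanishes on $A_\perf$.

We extend Construction \ref{con:Mc}, with $j=2$, to all bounded prisms with a square-zero section $c$ of $I/I^2$. Zariski locally, choose a generator $d$ of $I$ and write $c=dz$. This choice is classified by a map from the prism
\[
\bZ_p\{d,\delta(d)^{-1},z\}\{z^2/d\}^\wedge ,
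\]
which is transversal by \cite[Proposition 3.13]{BS22}. Pull back $M_c$ along this map. Any other choice has the form $d'=v_1d$, $d'z'=dz+d^2v_2$, with $v_1$ a unit. So finitely many choices factor through one transversal prism, obtained by freely adjoining such elements. Hence the pullback is independent of the choice up to canonical isomorphism, and it glues. We obtain $\cE_c\in\Van(X_\Delta)$ with $T_\et(\cE_c)=\bZ_p\oplus\bZ_p(2)$.

It remains to find a transversal prism over $X$ on which \eqref{eq:ab} has no solution with $a=1$ on the perfection. Let $\fS_0=W[[u]]$ and $d=u-p$. Inside $\fS_0[1/d][x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2)$, let $A$ be the $\fS_0$-span of
\[
1,\quad x_1,\ x_2,\ x_3,\quad \frac{x_1x_2}{d},\ \frac{x_1x_3}{d},\ \frac{x_2x_3}{d},\quad \omega=\frac{x_1x_2x_3}{d}.
\]
This is a subring, and it is free of rank eight over $\fS_0$. Extend the Frobenius of $\fS_0$ to $A$ by sending the last seven basis elements to zero. This is a Frobenius lift, because each of them has square zero. So $(A,(d))$ is a transversal prism. The matrix $\mathrm{diag}(x_1,x_2,x_3)$ makes it a prism over $X$, and $c=d\omega$.

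Let $a,b\in B(A)$ satisfy \eqref{eq:ab}. They lie in the image of $\varphi$, hence in $B(\fS_0)$. Comparing the coefficients of $\omega$ in $b\equiv ad\omega\pmod{d^2}$ gives $a\in dB(\fS_0)$. So $a$ cannot map to $1$ in $B(A_\perf)$. Therefore $T_\et$ is not full. \qed

\end{document}
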